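\documentclass{article}
\usepackage{amsmath, amssymb, amsfonts}
\title{On the width of a region free of centrifugal acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\numberwithin{equation}{section}
\pagenumbering{arabic}
\maketitle

\begin{abstract}
Static spherical spacetimes in which the centrifugal acceleration vanishes on a shell $a<r<b$ are studied. The source consists of neutral collisionless particles of any masses, a cosmological constant, a radial Maxwell field and the stresses of a global monopole. We prove that $b\leq\sqrt{2}\,a$ unless the shell is a piece of the Dadhich spacetime. The constant $\sqrt2$ is optimal. More precisely, for every $\Lambda\leq0$, a set of radii is the centrifugal-free set of a smooth, compactly supported Einstein-Vlasov star if and only if it is compact and contains no interval $[a,\sqrt2\,a]$. These stars are geodesically complete and their matter obeys all the standard energy conditions. The Dadhich metric itself is regularized inside an arbitrarily small core, with the null energy condition preserved.
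\end{abstract}

\section{Introduction}
In general relativity the centrifugal acceleration of a test particle can vanish, and it does so precisely on a photon sphere \cite{AP}. Dadhich \cite{ND} observed that it vanishes at every radius of the geometry
\begin{equation}
ds^{2}=-g^{2}r^{2}dt^{2}+\frac{dr^{2}}{g^{2}r^{2}}+r^{2}d\Omega^{2}.
\label{dad}
\end{equation}
He identified the source as a global monopole of unit charge with $\Lambda=-3g^2$, and asked whether the unit charge is a coincidence. Culetu \cite{HC} treated the source as an anisotropic fluid and removed the singularity at $r=0$ by means of an exponential term. His regular metric, however, has negative energy density, violates the null energy condition (NEC) near the origin, and is not centrifugal-free at any radius.

Intervals of photon spheres have since been found with other sources. Hod obtained the condition for a degenerate light ring \cite{H1} and studied continua of light rings in isotropic matter \cite{H2}. Di Filippo and Rezzolla \cite{DR} and Riojas and Strassler \cite{RS} built such regions, of arbitrary depth, from massless particles on exactly circular orbits, and Riojas \cite{MR} gave the conditions on a general anisotropic fluid. Andr\'easson and Riojas \cite{AR} realized this null cluster as a measure-valued solution of the Einstein-Vlasov system. With ordinary distribution functions, Andr\'easson \cite{A2} constructed nested massless shells around a black hole, which carry many photon spheres. To our knowledge, it was not known whether an ordinary distribution function can support an interval of photon spheres, how wide the interval can be, or which sets of photon spheres can occur.

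This paper answers these questions. In Sec.~4 we show that the outer radius of a centrifugal-free shell is at most $\sqrt2$ times the inner one, and that within the class of sources considered (\ref{dad}) is the only exception. This explains the unit charge. In Sec.~5 we show that for smooth stars of collisionless matter the strict form of this bound is the only restriction on a compact set of centrifugal-free radii. In Sec.~6 we return to (\ref{dad}) and give a regular version of it which is exactly centrifugal-free outside a small core.

\section{Field equations with an anisotropic source}
We use units $c=8\pi G=1$ and consider
\begin{equation}
ds^{2}=-X(r)dt^{2}+\frac{dr^{2}}{A(r)}+r^{2}d\Omega^{2},\qquad X,A>0.
\label{met}
\end{equation}
The following abbreviations will be used throughout:
\begin{equation}
U=\frac{X}{r^{2}},\qquad \kappa=1+\frac{rX'}{X}=3+\frac{rU'}{U},\qquad \lambda=1-\Lambda r^{2}.
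\label{abb}
\end{equation}
Let $T^{a}_{~b}=\mathrm{diag}(-\rho,p_r,p_t,p_t)$ be the stress tensor of the matter, without the $\Lambda$-term. The $tt$ and $rr$ Einstein equations and the conservation law are
\begin{equation}
(rA)'=\lambda-r^{2}\rho,\qquad \kappa A=\lambda+r^{2}p_{r},
\label{ein}
\end{equation}
\begin{equation}
rp_{r}'=-\frac{\kappa-1}{2}(\rho+p_{r})+2(p_{t}-p_{r}).
\label{tov}
\end{equation}
The angular equations follow from these by the Bianchi identity.

Suppose that $\kappa>0$ and that (\ref{tov}) holds. Solving the second equation (\ref{ein}) for $A$, we find that the first one is equivalent to
\begin{equation}
(\lambda+r^2p_r)\frac{r\kappa'}{\kappa}=\lambda(3-\kappa)-2+r^{2}\left[\frac{\kappa+1}{2}\rho+\frac{3-\kappa}{2}p_{r}+2p_{t}\right].
\label{master}
\end{equation}
Once $X$ is prescribed, this is a single equation which is linear in the source.

For $\Lambda=-3g^{2}$, $g\geq0$, the vacuum solutions are
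\begin{equation}
A=1+g^{2}r^{2}-\frac{2M}{r},\qquad \frac XA=\mathrm{const},\qquad 3-\kappa=\frac{2}{A}\left(1-\frac{3M}{r}\right).
\label{vac}
\end{equation}

\section{Geodesics}
a) \textbf{The centrifugal acceleration}\\
A particle of mass $\mu$, energy $E$ and angular momentum $L$ obeys
\begin{equation}
\frac{X}{A}\dot r^{2}=D\equiv e-\mu^{2}X-\ell U,\qquad e=E^{2},\quad \ell=L^{2}.
\label{geo}
\end{equation}
Differentiation gives
\begin{equation}
\ddot r=-\frac12\left(\ln\frac XA\right)'\dot r^{2}-\frac{\mu^2AX'}{2X}+\frac{AL^{2}}{2r^{3}}(3-\kappa).
\end{equation}
The last term is the centrifugal acceleration. It vanishes on the set
\begin{equation}
K=\{r>0:\ \kappa(r)=3\},
\end{equation}
which we call the centrifugal-free set. Since $U'=0$ there, $K$ is also the set of radii of the photon spheres. On an interval contained in $K$, Eq.~(\ref{master}) reduces to the known condition \cite{H1,MR}
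\begin{equation}
r^{2}(\rho+p_{t})=1,
\label{cond}
\end{equation}
in which $\Lambda$ does not appear.

\medskip\noindent
b) \textbf{A gas of geodesic particles}\\
Collisionless (Vlasov) matter is described by a distribution function $f\geq0$ on the mass shell which is constant along geodesics \cite{A1}. We take $f$ static and spherically symmetric, so that $f=f(r,w,\ell)$, where $w$ is the radial momentum in the static frame. The local energy is $\varepsilon=\sqrt{e/X}$, and $Xw^{2}=D$. The quantities $\rho,p_r,p_t$ are the integrals of $\varepsilon^2,\ w^2,\ \ell/2r^2$ against $f\,d^3p/\varepsilon$. They satisfy (\ref{tov}) and
\begin{equation}
p_r,\ p_t\geq0,\qquad \rho\geq p_r+2p_t,
\label{ec}
\end{equation}
so the null, weak, strong and dominant energy conditions hold.

On each half-space $\pm w>0$ one has $d^{3}p/\varepsilon=\pi\,de\,d\ell/(2r^{2}\sqrt{eD})$. If $f=f_\pm(e,\ell)$ on these half-spaces, then
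\begin{equation}
r^{2}X\,(\rho,\ p_{r},\ p_{t})=\int_{D>0}\left(e,\ D,\ \frac{\ell U}{2}\right)\frac{\Psi(e,\ell)}{\sqrt D}\,de\,d\ell,
\label{mom}
\end{equation}
with $\Psi=\pi(f_++f_-)/(2\sqrt e)$.

For $\mu=1$ we shall use $\Psi=\chi(\ell)\psi_{\ell}(e)$, where $\chi$ is a smooth probability density. Put $V=V_{\ell}=X+\ell U$ and
\begin{equation}
q_{\ell}(V)=\int_{V}^{\infty}\sqrt{e-V}\,\psi_{\ell}(e)\,de,\qquad
h_{\ell}(V)=-\frac{dq_{\ell}}{dV}=\frac12\int_{V}^{\infty}\frac{\psi_{\ell}(e)\,de}{\sqrt{e-V}}.
\label{qh}
\end{equation}
Eq.~(\ref{mom}) becomes
\begin{equation}
r^{2}X\,(\rho,\ p_{r},\ p_{t})=\int\left(q_{\ell}+2V_{\ell}h_{\ell},\ q_{\ell},\ \ell Uh_{\ell}\right)\chi(\ell)\,d\ell .
\label{mom2}
\end{equation}
If $h_\ell$ is smooth and vanishes for large $V$, Abel's formula inverts (\ref{qh}):
\begin{equation}
\psi_{\ell}(e)=-\frac{2}{\pi}\int_{e}^{\infty}\frac{dh_{\ell}}{dV}\frac{dV}{\sqrt{V-e}}.
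\label{abel}
\end{equation}
The use of this formula to recover a distribution function goes back to Eddington \cite{E}, and to Fackerell \cite{F} in general relativity.

\section{Width of a centrifugal-free shell}
Let the shell $a<r<b$ be centrifugal-free. We allow any $\Lambda$ and the following sources, which interact only through gravity:
\begin{itemize}
\item[(i)] finitely many species of neutral collisionless particles, massive or massless, with measurable distribution functions;
\item[(ii)] a radial Maxwell field, $\rho=-p_{r}=p_{t}=Q^{2}/2r^{4}$;
\item[(iii)] the stresses of a global monopole \cite{BV} or string cloud \cite{L}, $\rho=-p_{r}=\eta^{2}/r^{2}$, $p_{t}=0$.
\end{itemize}
Any of them may be absent. Nothing is assumed about the spacetime outside the shell.

\medskip\noindent
a) \textbf{The bound}\\
Rescale $t$ so that $U=1$ in the shell, and put $x=r^{2}$ and $s=e-\ell$. Then $D=s-\mu^2x$. For given $(e,\ell)$, each of the two branches $w>0$ and $w<0$ is a single orbit arc inside the shell, and $f$ is constant along it. Hence (\ref{mom}) applies, and each species contributes
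\begin{equation}
r^{4}(\rho+p_{t})=\int_{s>\mu^2x}\frac{(e+\ell/2)\,\Psi}{\sqrt{s-\mu^{2}x}}\,de\,d\ell .
\end{equation}
For $\mu=0$ this is a non-negative constant, and so is the contribution of the Maxwell field. For $\mu>0$ we rescale the momenta to make $\mu=1$. Eq.~(\ref{cond}) therefore reads
\begin{equation}
(1-\eta^{2})\,x=c_{0}+\int_{s>x}\frac{d\omega(s)}{\sqrt{s-x}}
\label{int}
\end{equation}
for almost all $x\in(a^2,b^2)$. Here $c_{0}\geq0$, and $\omega$ is the non-negative measure obtained by integrating $(e+\ell/2)\Psi$ at fixed $s$ and summing over the massive species.

If $\eta^{2}\geq1$, both sides of (\ref{int}) must vanish. Thus $\eta^{2}=1$, $Q=0$, and there are no particles in the shell. The second equation (\ref{ein}) gives $3A=-\Lambda r^{2}$. So $\Lambda=-3g^2<0$, and after a rescaling of $t$ the metric is (\ref{dad}).

Now let $\eta^{2}<1$. For $a^2<y<b^2$, multiply (\ref{int}) by $(x-y)^{-1/2}$ and integrate over $y<x<b^{2}$. The integrands are non-negative, so the order of integration may be exchanged:
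\begin{equation}
\frac23(1-\eta^{2})(b^{2}+2y)\sqrt{b^{2}-y}=2c_{0}\sqrt{b^{2}-y}+\int I_{s}(y)\,d\omega(s),
\label{J}
\end{equation}
where
\begin{equation}
I_{s}(y)=\begin{cases}0,& s\leq y,\\ \pi,& y<s\leq b^{2},\\ 2\arcsin\sqrt{(b^{2}-y)/(s-y)},& s>b^{2}.\end{cases}
\end{equation}
For every $s$, the function $I_s$ is non-increasing in $y$. Hence so is the right side of (\ref{J}). The derivative of the left side is
\begin{equation}
(1-\eta^{2})\frac{b^{2}-2y}{\sqrt{b^{2}-y}}.
\label{der}
\end{equation}
It follows that $2y\geq b^{2}$ for all $y\in(a^2,b^2)$, and we have proved:

\medskip
\emph{A centrifugal-free shell $a<r<b$ with sources {\rm(i)--(iii)} is either a piece of the Dadhich spacetime, with unit monopole charge and no other matter, or it satisfies}
\begin{equation}
b\leq\sqrt2\,a .
\label{bound}
\end{equation}

\medskip
The reason is that particles which turn near the outer edge must also cross the inner part of the shell. If the shell is too wide, they alone give a larger $\rho+p_t$ there than (\ref{cond}) permits.

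The null cluster of \cite{DR,RS,AR} escapes the bound because its particles lie on the set $\mu=w=0$, which has measure zero. By (\ref{bound}), no mixture of ordinary distribution functions reproduces its metric when the ratio of its radii exceeds $\sqrt2$. The same applies to any centrifugal-free fluid shell with such a ratio.

\medskip\noindent
b) \textbf{The case of equality}\\
Take $\eta=Q=0$, $\Lambda\leq0$ and a single species with $\mu=1$. Let $\chi$ have compact support and put
\begin{equation}
\Psi=\frac{\chi(\ell)}{\pi(e+\ell/2)}\,\frac{2s-b^{2}}{\sqrt{b^{2}-s}}\qquad\text{for } \frac{b^2}2<s<b^{2},
\label{ext}
\end{equation}
with $\Psi=0$ otherwise. Then (\ref{int}) holds for $b^2/2<x<b^2$. With $X=r^2$ and $A=(\lambda+r^2p_r)/3$ we obtain an exact solution on the shell $b/\sqrt2<r<b$. Its distribution function is integrable but unbounded.

Equality is impossible if $f$ and $\rho+p_t$ are continuous up to $r=b$. Indeed, $\rho+p_{t}=1/b^{2}$ at $r=b$, so $f>0$ at some point with $r=b$ and $w\neq0$. Since $s=r^{2}(1+w^{2})$, the measure $\omega$ gives positive weight to $s>b^{2}$. For such $s$,
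\begin{equation}
-\frac{dI_{s}}{dy}=\frac{\sqrt{s-b^{2}}}{(s-y)\sqrt{b^{2}-y}}\geq\frac{\sqrt{s-b^{2}}}{sb}.
\end{equation}
Thus (\ref{der}) is bounded above by a negative constant on $(a^2,b^2)$, and $b<\sqrt2\,a$.

\section{Regular spacetimes with collisionless matter}
Fix $\Lambda=-3g^{2}$ with $g\geq0$. By a \emph{star} we mean a $C^\infty$ solution (\ref{met}) on $\mathbb R^{4}$ whose only matter is one species of collisionless particles of unit mass, with $f$ smooth and compactly supported in phase space. Our main result is the following.

\medskip
\emph{A set $K\subset(0,\infty)$ is the centrifugal-free set of a star if and only if it is compact and contains no interval $[a,\sqrt2\,a]$. The star can be chosen geodesically complete and with $\kappa\leq3$ everywhere.}

\medskip
The conditions are necessary. The set $K$ is closed, $\kappa\to1$ at a regular centre, and outside the matter $\kappa=3$ only at $r=3M$. Hence $K$ is compact, and Sec.~4b excludes the intervals $[a,\sqrt2\,a]$.

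To prove that they are sufficient, we assemble the star from layers of the following kind.

\medskip
\emph{Let $a<b<\sqrt2\,a$, let $K_{0}\subset(a,b)$ be compact, and let $\delta>0$ and $0\leq3M_{-}<a-\delta$. There is a smooth solution on $r\geq a-\delta$, with $f$ compactly supported in $a-\delta<r<b+\delta$, which has mass $M_-$ on the inner side and a mass $M_{+}<(b+\delta)/3$ on the outer side. It satisfies $\kappa\leq3$, with equality exactly on $K_{0}$.}

\medskip
A layer is constructed in a)--c) below. A change of the unit of length only changes the value of $g$, so we may take $a=1$ and $b^2<2$. The construction depends on a large number $n$. The constants $C$, and those implied in $O(\cdot)$, do not depend on $n$, $\ell$ or $r$.

\medskip\noindent
a) \textbf{The metric for $r\geq1$}\\
Choose a smooth function $\Delta\geq0$ on $\mathbb R$ whose zero set is $K_{0}$, and put $\kappa_{0}=3-n^{-2}\Delta$. Define
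\begin{equation}
S[\kappa]=\lambda\frac{r\kappa'}{\kappa}+2-\lambda(3-\kappa).
\end{equation}
By (\ref{master}), this expression vanishes in vacuum. On bounded intervals $S_{0}=S[\kappa_{0}]$ satisfies $S_0=2+O(n^{-2})$ and $S_0'=O(n^{-2})$.

Let $\Theta_*$ be smooth and non-increasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\Theta(r)=\Theta_*(n^{2}(r-b))$ and $b_{n}=b+n^{-2}$. We define $\kappa$ by
\begin{equation}
\kappa=\kappa_{0}\quad(r\leq b),\qquad S[\kappa]=S\equiv\Theta S_{0}.
\end{equation}
For $u=1/\kappa$ this is the linear equation $\lambda ru'+(S-2+3\lambda)u=\lambda$, so $u$ is smooth and positive for all $r\geq b$. Since $S\leq S_{0}$ on $[b,b_n]$, comparison with the equation for $1/\kappa_0$ gives $\kappa\leq\kappa_{0}<3$ there.

Finally, $U$ and $X$ are defined by (\ref{abb}) with $U(1)=1$. On $[1,b_{n}]$ the quantities $\kappa-3$, $U-1$ and $U'$ are $O(n^{-2})$. Moreover $\kappa'=O(n^{-2})$ on $[1,b]$ and $\kappa'=O(1)$ on $[b,b_{n}]$. Consequently, for $n\leq\ell\leq2n$ and $1\leq r\leq b_n$,
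\begin{equation}
V=\ell+r^{2}+O(1/n),\qquad V'=2r+O(1/n).
\label{V}
\end{equation}
The function $B=(\kappa+1)V+2\ell U$ satisfies $B=6\ell+O(1)$, with $B'=O(1)$ on $[1,b]$ and $B'=O(n)$ on $[b,b_{n}]$.

\medskip\noindent
b) \textbf{The distribution function}\\
Because (\ref{master}) is linear in the source, we may solve it for each $\ell\in[n,2n]$ separately and then average over $\ell$. By (\ref{V}), $q=q_\ell$ and $h=h_\ell$ can be regarded as functions of $r$ near $[1,b_n]$. We insert the integrand of (\ref{mom2}) in (\ref{master}) and use $r\kappa'/\kappa=(S-2)/\lambda+3-\kappa$. The result is
\begin{equation}
Bh=S\left(X+\frac q\lambda\right)-\left(\kappa-1+\frac2\lambda\right)q,\qquad q'=-V'h .
\label{ode}
\end{equation}
We solve this linear equation with $q(b_{n})=0$. The solution is smooth in $(r,\ell)$ and vanishes for $r\geq b_{n}$. Since $|q'|\leq C(\Theta+|q|)/n$ and $\Theta$ is non-increasing, Gronwall's inequality gives
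\begin{equation}
|q|+|q'|+|h|\leq C\,\Theta/n\qquad\text{on }[1,b_n].
\label{small}
\end{equation}

The essential point is that the function $\psi_\ell$ given by (\ref{abel}) is non-negative. Write $3\ell h=\Theta Y-Z$, where
\begin{equation}
Y=\frac{3\ell S_{0}}{B}\left(X+\frac q\lambda\right),\qquad Z=\frac{3\ell}{B}\left(\kappa-1+\frac2\lambda\right)q .
\end{equation}
The estimates above give $Y=r^{2}+O(1/n)$ and $Z'=O(\Theta/n)$. They also give $Y'=2r+O(1/n)$ on $[1,b]$ and $Y'=O(1)$ on $[b,b_{n}]$. As $\Theta'$ is supported in $[b,b_n]$,
\begin{equation}
-3\ell h'\geq\left(b^{2}-\frac Cn\right)|\Theta'|-\Theta\left(2r+\frac Cn+C\,\mathbf 1_{[b,b_{n}]}\right).
\label{hprime}
\end{equation}
For $1\leq y<b_{n}$, Eq.~(\ref{abel}) reads
\begin{equation}
\frac{3\pi\ell}{2}\,\psi_{\ell}(V(y))=\int_{y}^{b_{n}}\frac{-3\ell h'(r)\,dr}{\sqrt{V(r)-V(y)}},
\label{psi}
\end{equation}
and $V(r)-V(y)=(r^{2}-y^{2})(1+O(1/n))$ by (\ref{V}).

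In the positive term of (\ref{hprime}) we use $r\leq b_n$ and $\int_y^{b_n}|\Theta'|\,dr=\Theta(y)$. In the negative term we use $\Theta(r)\leq\Theta(y)$. The interval $[b,b_n]$ has length $n^{-2}$, so it contributes $O(1/n)$ to the integral of $(r^2-y^2)^{-1/2}$. Therefore
\begin{align}
\frac{3\pi\ell}{2}\,\psi_{\ell}(V(y))&\geq\Theta(y)\left[\frac{b^{2}-C/n}{\sqrt{b_{n}^{2}-y^{2}}}-2\sqrt{b_{n}^{2}-y^{2}}-\frac Cn\right]\nonumber\\
&\geq\Theta(y)\,\frac{2y^{2}-b^{2}-C/n}{\sqrt{b_{n}^{2}-y^{2}}},
\label{pos}
\end{align}
with a larger $C$ in the second line. Since $b^{2}<2$, this is non-negative for large $n$, and positive at $y=1$. This is the only place where the full strength of $b^2<2$ matters, and it reproduces the profile (\ref{ext}).

Extend $h_\ell(V)$ by zero for $V\geq V_\ell(b_n)$. Then $\psi_{\ell}(e)$ is smooth in $(e,\ell)$, is defined slightly below $e=V_\ell(1)=1+\ell$, and vanishes for $e\geq V_\ell(b_n)$. For large $n$ we have $V_\ell(b_n)<\ell+2$. By (\ref{psi}) and (\ref{pos}), $0<\psi_{\ell}(1+\ell)\leq C/n$. We may thus cut $\psi_\ell$ off smoothly just below $e=1+\ell$, so that $0\leq\psi_{\ell}\leq C/n$ for $e\leq 1+\ell$ and $\psi_\ell=0$ for $e\leq\ell$. This does not affect (\ref{qh}) for $V\geq1+\ell$.

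Let $\chi$ be a smooth probability density supported in $(n,2n)$. We take
\begin{equation}
f_{1}=\frac{\sqrt e}{\pi}\,\chi(\ell)\psi_{\ell}(e)\quad(r\leq b_n),\qquad f_1=0\quad(r\geq b_n).
\end{equation}
This is smooth and constant along geodesics, because the first expression vanishes for all momenta when $r$ is slightly larger than $b_{n}$. With $A=(\lambda+r^{2}p_{r})/\kappa$, all the field equations hold for $r\geq1$. For $r\geq b_{n}$ the solution is of the form (\ref{vac}), and $\kappa(b_{n})<3$ gives $3M_{+}<b_{n}$. Hence $\kappa\leq3$ for $r\geq1$, with equality exactly on $K_0$. At the inner end,
\begin{equation}
X(1)=1,\qquad \kappa(1)=3-\frac{\Delta(1)}{n^{2}},\qquad A(1)=\frac{\lambda_{1}}{3}+O(1/n),
\label{data}
\end{equation}
where $\lambda_{1}=1+3g^{2}$ and $\Delta(1)>0$.

For $r<1$ we need bounds on the stresses of $f_1$ which hold for any positive values of $X$ and $U$. From (\ref{qh}), (\ref{small}) and the choice of the cut-off, $h_{\ell}(V)\leq C/n$ for all $V$, and
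\[
\int\psi_{\ell}\,de\leq 2h_\ell(1+\ell)+C/n=O(1/n).
\]
Since $\psi_\ell$ is supported in $e<\ell+2$, it follows that $q_{\ell}(V)=O(n^{-1/2})$ and $Vh_\ell(V)=O(1)$ for $V>0$. Thus
\begin{equation}
r^{2}X\rho^{(1)}=O(1),\qquad r^{2}Xp_{r}^{(1)}=O(n^{-1/2}),\qquad f_{1}=0\ \text{ where }\ U\geq1+\frac2n .
\label{first}
\end{equation}

\medskip\noindent
c) \textbf{The inner edge}\\
We close the layer with a thin shell of slower particles, which reduces the mass to the prescribed value $M_-$. Thin Einstein-Vlasov shells were constructed in \cite{A3}. The first integral (\ref{fi}) below, and its relation to the Israel junction conditions, are known for $\Lambda=0$ (see \cite{MR} and the account in \cite{AR}). We give the argument because we must control $\kappa$ inside the shell.

Let $\psi_*$ be smooth, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Let $\chi_*$ be a smooth probability density supported in $(0,1)$. For a parameter $j$ in a compact interval $[j_1,j_2]\subset(0,\infty)$, and with $\tau=n^{-3}$, put
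\begin{equation}
f_{2}=\frac{\sqrt e}{\pi}\;n\chi_*\big(n(\ell-j)\big)\;\tau^{-3/2}\,\psi_*\!\left(\frac{1+\ell-e}{\tau}\right)\quad(r\leq1),
\end{equation}
and $f_2=0$ for $r\geq1$. For this population, (\ref{qh}) gives $q_{\ell}=\Phi(z_{\ell})$ and $h_{\ell}=\Phi'(z_{\ell})/\tau$, where
\begin{equation}
z_{\ell}=\frac{1+\ell-V_{\ell}}{\tau},\qquad \Phi(z)=\int_{-\infty}^{z}\sqrt{z-v}\,\psi_*(v)\,dv .
\end{equation}
The function $\Phi$ is smooth and vanishes for $z\leq0$. For $z>0$ it has $\Phi'>0$ and is unbounded.

With the source $f_{1}+f_{2}$, Eqs.~(\ref{ein}) form a smooth first-order system for $(X,A)$. We integrate it inwards from (\ref{data}). For $\ell$ near $j$ we have $V_{\ell}'(1)=2+O(n^{-2})$, so the formula for $f_{2}$ gives zero slightly outside $r=1$. The solution found in b) therefore solves the same system there, and the continuation is smooth across $r=1$.

Put $r=1-\tau\sigma$ and $X=1-\tau\xi$. The system becomes
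\begin{equation}
\frac{d\xi}{d\sigma}=\frac{X(\kappa-1)}{r},\qquad \frac{dA}{d\sigma}=\frac{\tau}{r}\left(r^{2}\rho+A-\lambda\right),\qquad \kappa=\frac{\lambda+r^2p_r}{A},
\label{resc}
\end{equation}
and $z_{\ell}=(1+\ell)\xi-2\ell\sigma+O(\tau)$. By (\ref{first}), the contribution of $f_{1}$ disappears as $n\to\infty$. The right sides converge uniformly on compact sets of $(\sigma,\xi,A)$ with $A>0$, and uniformly in $j$. In terms of $z=(1+j)\xi-2j\sigma$, the limit system is
\begin{equation}
\frac{dz}{d\sigma}=(1+j)(\kappa-k),\qquad \frac{dA}{d\sigma}=2(1+j)\Phi'(z),\qquad \kappa=\frac{\lambda_{1}+\Phi(z)}{A},
\label{lim}
\end{equation}
with $z(0)=0$, $A(0)=\lambda_{1}/3$ and $k=(1+3j)/(1+j)\in(1,3)$. Direct differentiation shows that
\begin{equation}
\sqrt A\,(\kappa+k)=\mathrm{const}.
\label{fi}
\end{equation}
Since $A$ is non-decreasing and $\kappa>0$, it follows that $A$ is bounded, $\kappa$ is non-increasing, and $z$ is concave. In particular the solution exists for all $\sigma\geq0$.

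Initially $dz/d\sigma=2$. If $z$ stayed positive for all $\sigma>0$, concavity would make it non-decreasing. It would also be bounded, because $\Phi(z)=\kappa A-\lambda_1$ is bounded. Then $dA/d\sigma$ would have a positive limit, which contradicts the bound on $A$. So $z$ returns to zero, with negative slope, and is negative afterwards.

At $z=0$, Eq.~(\ref{fi}) is a quadratic equation for $\sqrt A$ whose roots have product $\lambda_{1}/k$. One root is the initial value, and $A$ has increased. Hence after the return
\begin{equation}
A=\frac{3\lambda_{1}}{k^{2}},\qquad \kappa=\frac{k^{2}}{3}<3 .
\label{after}
\end{equation}
By continuous dependence and compactness, there is a $T$ such that $z(T)<0$ for all $j\in[j_1,j_2]$. The limit system is smooth. So for large $n$ the solution of (\ref{resc}) exists on $0\leq\sigma\leq T$ and converges to that of (\ref{lim}), uniformly in $\sigma$ and $j$. In particular $f_{2}$ vanishes for all momenta near $\sigma=T$, and we set $f_{2}=0$ for $\sigma\geq T$. The Vlasov equation and smoothness are preserved. (As in \cite{JS}, $f$ is not a global function of $e$ and $\ell$.)

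We must check that $\kappa<3$ inside this thin shell. The square bracket in (\ref{master}) equals $\frac12(\kappa+1)(\rho-p_r)+2p_r+2p_t$, which is non-negative by (\ref{ec}). Since $\kappa$ is bounded and $A$ is bounded away from zero, $\kappa'\geq-C$. For $1-\tau T\leq r\leq1$ and large $n$ we obtain
\begin{equation}
\kappa(r)\leq3-\frac{\Delta(1)}{n^{2}}+\frac{CT}{n^{3}}<3 .
\end{equation}
In particular $U\geq1$ on this interval.

We continue inwards with $f_{1}$ alone, down to $r_{n}=1-n^{-1/2}$. By (\ref{first}), $X'$ and $A'$ are bounded uniformly in $n$ near their starting values. Hence the solution exists on this interval, and (\ref{after}) holds there up to errors which tend to zero uniformly in $j$. Thus $3-\kappa$ is bounded below by a positive constant, and (\ref{abb}) gives
\[
U(r_{n})\geq1+C^{-1}n^{-1/2}>1+2/n.
\]
By (\ref{first}), $f_{1}$ vanishes near $r_{n}$. For $r\leq r_{n}$ we set $f=0$ and continue with the vacuum solution (\ref{vac}).

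The mass $M_{n}(j)$ of this vacuum solution is continuous in $j$, and
\begin{equation}
\lim_{n\to\infty}2M_{n}(j)=1+g^{2}-\frac{3\lambda_{1}}{k^{2}}=\frac23+\lambda_{1}\left(\frac13-\frac{3}{k^{2}}\right).
\end{equation}
As $j$ runs over $(0,\infty)$, the right side increases from $(2-8\lambda_1)/3\leq-2$ to $2/3$. Since $0\leq2M_{-}<2/3$, we can choose $j_{1}$ and $j_{2}$ so that the limit lies below $2M_{-}$ at $j_1$ and above it at $j_2$. For large $n$, the intermediate value theorem gives a $j$ with $M_{n}(j)=M_{-}$.

The matter lies in $[r_{n},b_{n}]$, which is contained in $(1-\delta,b+\delta)$ for large $n$. Its momenta are bounded because $e$ is bounded on the support of $f$. For $1-\delta\leq r\leq r_{n}$ we have $\kappa<3$ by (\ref{vac}), since $3M_-<1-\delta$. This completes the layer.

\medskip\noindent
d) \textbf{The complete star}\\
Let $K$ be compact and contain no interval $[a,\sqrt2\,a]$. Each connected component of $K$ lies in an open interval whose endpoints are outside $K$ and have ratio less than $\sqrt2$. Finitely many of these intervals cover $K$. We subdivide them at all their endpoints and shrink the pieces slightly. This gives
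\begin{equation}
0<a_{1}<b_{1}<a_{2}<\dots<a_m<b_{m},\qquad b_{i}<\sqrt2\,a_{i},\qquad K\subset\bigcup_{i}(a_{i},b_{i}).
\end{equation}
Choose $\delta<a_1$ with $b_{i}+\delta<a_{i+1}-\delta$ for all $i<m$.

We start with $M_{0}=0$ at the centre. For $i=1,\dots,m$ we add the layer with $K_{0}=K\cap(a_{i},b_{i})$ and inner mass $M_{i-1}$. Its outer mass obeys $0\leq3M_{i}<b_{i}+\delta$, so the next step is allowed. Consecutive layers coincide on an open vacuum region after a constant rescaling of $t$. The result is a smooth solution on $\mathbb R^4$, which is Minkowski or anti-de Sitter space near the centre. It has $\kappa\leq3$, with equality exactly on $K$.

In this solution $X$ is bounded below by a positive constant, $A/X$ is bounded, and $X=O(1+r^2)$. By (\ref{geo}), along a geodesic of any causal character $\dot t=E/X$ is bounded and $\dot r^{2}\leq C(1+r^{2})$. The geodesic and its tangent vector therefore stay in a compact set during any finite parameter interval. Hence the star is geodesically complete, and the main result is proved.

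\medskip
For example, $K$ can be any interval $[a,b]$ with $b<\sqrt2\,a$, any finite set, or any Cantor set in $(0,\infty)$. Since $U$ is non-increasing, none of these stars has a light ring at a minimum of $U$. All their light rings are degenerate, which is the exception noted by Hod \cite{H1} to the pairing theorem of \cite{CBH}.

\section{Regularized Dadhich spacetime}
By Sec.~4, the metric (\ref{dad}) cannot be produced by collisionless matter. Since $\kappa\to1$ at a regular centre, any regularization must also give up the centrifugal-free property near $r=0$. We show that an anisotropic fluid with $\rho=-p_r$ can confine this loss to an arbitrarily small ball $r<r_0$. The core is of de Sitter type, as in \cite{ID}.

For $\Lambda=-3g^2<0$ and any function $\nu(r)$, Eqs.~(\ref{ein}) and (\ref{tov}) are solved by
\begin{equation}
X=A=g^{2}r^{2}+\frac1r\int_{0}^{r}(1-\nu)\,dr,\qquad \rho=-p_{r}=\frac{\nu}{r^{2}},\qquad p_{t}=-\frac{\nu'}{2r}.
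\label{reg}
\end{equation}
The fluid obeys the dominant energy condition when $|r\nu'|\leq2\nu$.

Let $\zeta$ be smooth, concave and non-decreasing, with $\zeta(x)=x$ near $x=0$ and $\zeta(x)=1$ for $x\geq2$. With $\chi_*$ as in Sec.~5c, put
\begin{equation}
\nu=\zeta(r^{2})+\frac{\gamma}{R}\,\chi_*\!\left(\frac rR-1\right),\qquad \gamma=\int_{0}^{\infty}\left(1-\zeta(r^{2})\right)dr,
\end{equation}
where $R\geq2$ and $R\geq\gamma\max|\chi_*'|$. For $r\leq R$, concavity gives $0\leq r\nu'\leq2\nu$. For $r\geq R$ we have $|r\nu'|\leq2\leq2\nu$. Moreover $\nu=1$ for $r\geq2R$, and $\int_0^{2R}(1-\nu)\,dr=0$. Replacing $\nu(r)$ by $\nu(2Rr/r_{0})$ preserves the inequality $|r\nu'|\leq2\nu$ and moves the edge of the core to $r_0$.

The function $1-\nu$ changes sign only once, from positive to negative, so the integral in (\ref{reg}) is non-negative and $X>0$. Near the origin $X=1+\mathrm{const}\cdot r^{2}$, and for $r\geq r_{0}$ the metric is exactly (\ref{dad}). The spacetime is thus smooth and has no horizon, and it is geodesically complete by the argument of Sec.~5d. The fluid obeys the dominant energy condition, so the total source, including $\Lambda$, obeys the NEC everywhere. Since $\rho$ is non-increasing, the total energy density $\rho-3g^2$ is positive throughout the core when $r_{0}<1/(\sqrt3\,g)$.

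In the normalization of \cite{HC}, the Tolman-Komar energy is
\begin{equation}
W=\frac{r^{2}X'}{2}=g^{2}r^{3}+\frac12\left[r(1-\nu)-\int_{0}^{r}(1-\nu)\,dr\right].
\end{equation}
The bracket is non-positive on the inner range, where $\nu$ is non-decreasing, and also on the outer range, where $\nu\geq1$. Hence $W\leq g^{2}r^{3}$, as for the regularization in \cite{HC}. Here the Dadhich value $g^2r^3$ is recovered exactly for $r\geq r_{0}$.

\section{Conclusions}
We have determined where the centrifugal acceleration can vanish in a static spherical spacetime filled with collisionless matter. The ratio of the radii of a centrifugal-free shell is at most $\sqrt2$, whatever the masses and the distribution functions of the particles. A cosmological constant, a radial Maxwell field or a monopole with $\eta^2<1$ does not change the bound, and $\eta^2>1$ allows no such shell at all. Only the unit charge permits a wider shell, and it then forces the Dadhich metric.

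For smooth stars with $\Lambda\leq0$, the strict bound and compactness describe all possible centrifugal-free sets. Intervals of photon spheres therefore need neither a singularity, nor exotic matter, nor a distribution concentrated on circular orbits. The Dadhich geometry itself can be made regular with the NEC intact and with no change outside an arbitrarily small core.

All the results concern equilibrium. We have not studied the dynamical stability of the solutions, nor the case of charged particles.

\end{document}
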